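\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cr}[1]{\mathcal{C}^{#1}}

\title{A short proof that the hyperbolic plane has two algebraic
compactifications, and the algebraic actions of
$\mathrm{SL}_2(\R)$ on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G=\mathrm{SL}_2(\R)$ and $K=\mathrm{SO}_2(\R)$, and let $\E=G/K$ be
the hyperbolic plane. For $r\in\{1,2,\dots,\infty,\omega\}$, a $\Cr{r}$
\emph{compactification} of $\E$ is a $\Cr{r}$ action of $G$ on a compact
manifold with boundary in which $\E$ is embedded as a dense orbit. The
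closed Poincar\'e disk gives the \emph{conformal} compactification, and
the closed Klein disk gives the \emph{projective} one.

There are many others: by the work of Schneider \cite{Schneider} and
Stowe \cite{Stowe}, the analytic compactifications fall into infinitely
many conjugacy classes. Kloeckner \cite{K1} found a property which
singles out the two classical ones.

\begin{defi}
A $\Cr{r}$ action of $G$ on a manifold $M$, with or without boundary, is
\emph{algebraic} if there is an equivariant $\Cr{r}$ embedding
$M\to\PP(V)$ for some continuous representation of $G$ on a finite
dimensional real vector space $V$.
\end{defi}

Our purpose is to give a short proof of his main theorem.

\begin{theo}[{\cite[Theorem 0.3]{K1}}]\label{main}
Up to analytic conjugacy, $\E$ has exactly two analytic algebraic
compactifications, the conformal one and the projective one.
\end{theo}

The proof in \cite{K1} distinguishes three cases according to the highest
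weights of $V$. Two are settled by rank computations. The third is
excluded by a singularity criterion for surfaces parametrized by
homogeneous polynomials, which rests on Taylor expansions of their
implicit equations.

The proof given here needs neither the cases nor the criterion. Any
algebraic compactification $M$ fits into a sequence of equivariant
analytic bijections
\[
\text{Poincar\'e disk}\longrightarrow M\longrightarrow\text{Klein disk}
\]
whose composite is $(x,y)\mapsto(x,y^2)$ near a boundary point. The
product of the two Jacobians is $2y$. Hence one of them does not vanish
at $y=0$, and the corresponding map is a diffeomorphism. The details take
up Sections \ref{orbits} and \ref{closure}. They use only the finite
dimensional representations of $G$ and the inverse function theorem; in
particular they do not use \cite{Schneider,Stowe}.

The first map of the sequence is written down in \cite[\S3.2]{K1}, where
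it serves in the conformal case. The composite is the classical vertical
projection of a hemisphere. The idea of comparing compactifications by
differentiable equivariant homeomorphisms comes from \cite{K2,K3}, where
the existence of such a map to the Klein disk is a consequence of the
classification of all compactifications. What we add is that in the
algebraic case this map comes from a linear projection, and that the two
maps together decide the question.

In Section \ref{classification} we recover the refinements of
Theorem \ref{main} given in \cite{K1}, down to class $\Cr{1}$
(Theorem \ref{precise}). We also prove the second theorem of that paper,
in the following corrected form.

\begin{theo}\label{list}
A non-trivial analytic action of $G$ on a connected surface, with or
without boundary, is algebraic if and only if it is analytically
conjugate to the restriction to an invariant surface of one of the
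following actions:
\begin{enumerate}
\item the projective action on $\RP^2$;
\item the conformal action on the Riemann sphere;
\item the diagonal action on $\RP^1\times\RP^1$;
\item the action on $\RP^2$ which extends the linear action on $\R^2$;
\item for an integer $k\geqslant1$, the action $g[\ell,u]=[g\ell,u]$ on
\[
\Sigma_k=\big((\R^2\setminus\{0\})\times(\R\cup\{\infty\})\big)\big/
(\ell,u)\sim(\lambda\ell,\lambda^{-k}u),\qquad\lambda\in\R^*;
\]
\item the action on $\RP^1\times\RP^1$ through the first factor only.
\end{enumerate}
The $\Sigma_k$ are pairwise non-conjugate. For odd $k$, $\Sigma_k$ is a
Klein bottle. For even $k$, it is a torus made of two open orbits and
two circular ones.
\end{theo}

The $\Sigma_k$ are the real loci of the Hirzebruch surfaces. Most of the
parametrizations used in Section \ref{classification} are homogeneous
forms of those of \cite{K1}.

\begin{rema}
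This list differs in two places from Theorem 0.4 of \cite{K1} (we always
refer to the arXiv version). Action 6, which has no open orbit, is absent
there. On the other hand, that list includes tori with four open orbits,
and Theorem \ref{list} shows that no such action is algebraic. The four
points which define these orbits in \cite[Theorem 3.11]{K1} are
represented by two pairs of opposite vectors, so they give only two
points of $\PP(V)$.
\end{rema}

\section{Normal forms for low dimensional orbits}\label{orbits}

\subsection{Representations}

Let $V_n$ be the space of real homogeneous polynomials of degree $n$ in
$X,Y$, on which
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by
$gP=P(aX+cY,bX+dY)$. We use the classical fact that the $V_n$ are
irreducible and that every finite dimensional real representation of $G$
has the form
\[
V=\bigoplus_n V_n\otimes W_n,
\]
with $G$ acting trivially on the $W_n$ (see \cite{Serre}).

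\subsection{Points fixed by a one-parameter subgroup}

Let $A$ be the group of positive diagonal matrices of $G$, and $U$ that
of lower triangular unipotent matrices. Theorem \ref{main} uses only the
first case of the next lemma.

\begin{lemm}\label{normal}
Let $[v]\in\PP(V)$ be fixed by $K$, $A$ or $U$. Then $V$ can be
identified with a sum of spaces $V_n$ so that the non-zero components of
$v$ have distinct degrees and are
\begin{itemize}
\item powers of $X^2+Y^2$, for $K$ (elliptic case);
\item monomials $X^\alpha Y^\beta$ with a common value of $\alpha-\beta$,
for $A$ (hyperbolic case);
\item powers of $Y$, for $U$ (parabolic case).
\end{itemize}
\end{lemm}

\begin{proof}
The subgroup acts on $v$ by a positive character, which is trivial for
the compact group $K$ and for the unipotent group $U$. The corresponding
eigenspace in $V_n$ is either zero or spanned by one polynomial $P_n$ of
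the stated form. Thus $v=\sum P_n\otimes w_n$. Complete each non-zero
$w_n$ to a basis of $W_n$.
\end{proof}

The summands in which $v$ has no component will be left out of the
notation.

\section{Closure of an elliptic orbit}\label{closure}

\subsection{The two models}

For $q=\alpha X^2+2\beta XY+\gamma Y^2$, the number
$\det q=\alpha\gamma-\beta^2$ is $G$-invariant. Put
\[
D=\{[q]\in\PP(V_2)\ ;\ \det q\geqslant0\},\qquad
S=\{[q:y]\in\PP(V_2\oplus V_0)\ ;\ \det q=y^2\}.
\]
Then $D$ is the closed Klein disk. The inverse stereographic projection
\[
z=x+iy\longmapsto[q_z:y],\qquad
q_z=(zX+Y)(\bar zX+Y)=(xX+Y)^2+y^2X^2,
\]
identifies the Riemann sphere with the quadric $S$. It is equivariant,
because $g(q_z,\operatorname{Im}z)=|cz+d|^2(q_{gz},\operatorname{Im}gz)$.
The closure $S^+\subset S$ of the upper half plane is therefore the
conformal compactification. In particular both models are algebraic.

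The projection $\sigma:S^+\to D$, $[q:y]\mapsto[q]$, is an equivariant
bijection, and a diffeomorphism between the interiors. If we take
$(\beta,\det q)$ as coordinates on the affine chart $\gamma=1$ of
$\PP(V_2)$, it reads
\begin{equation}\label{fold}
\sigma(x,y)=(x,y^2).
\end{equation}
Any equivariant continuous map $S^+\to D$ sends $i$ to the only $K$-fixed
point of $D$, and so equals $\sigma$. By (\ref{fold}), the two models are
not even $\Cr{1}$ conjugate.

\subsection{Proof of Theorem \ref{main}}

Let $M\subset\PP(V)$ be an analytic algebraic compactification. It is the
closure of the orbit of a point $p$ with stabilizer $K$. By
Lemma \ref{normal},
\begin{equation}\label{elliptic}
p=\big[(X^2+Y^2)^{m-j}\big]_{j\in J},\qquad
m\geqslant1,\quad 0\in J\subset\{0,\dots,m\}.
\end{equation}

\emph{From $S^+$ to $M$.} Define $F:S\to\PP(V)$ by
\begin{equation}\label{F}
F[q:y]=\big[y^jq^{m-j}\big]_{j\in J}.
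\end{equation}
All components are homogeneous of degree $m$, and $q^m$ never vanishes on
$S$. So $F$ is well defined, analytic and equivariant. Since $F(i)=p$ and
the orbit of $i$ is dense in the compact set $S^+$, we have $F(S^+)=M$.

\emph{From $M$ to $D$.} The map $\nu:\PP(V_2)\to\PP(V_{2m})$,
$[q]\mapsto[q^m]$, is an analytic embedding. Indeed it is injective by
unique factorization, and it is an immersion since $mq^{m-1}h\in\R q^m$
forces $h\in\R q$. By (\ref{F}), the linear projection on the component
$j=0$ is defined on $M$ and maps it onto $\nu(D)$. Composing with
$\nu^{-1}$, we get an analytic equivariant map $\pi:M\to D$ such that
\[
\pi\circ F=\sigma\quad\text{on }S^+.
\]

\emph{One of the two maps is a diffeomorphism.} As $\sigma$ is bijective
and $F:S^+\to M$ is onto, both $F:S^+\to M$ and $\pi$ are bijective. By
compactness they are homeomorphisms, and $M$ is a closed disk. Their
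differentials are invertible in the interior, because that of $\sigma$
is. Choose a chart of $M$ at $F(0,0)$. By (\ref{fold}), for small
$y\geqslant0$,
\[
\operatorname{Jac}\pi\big(F(0,y)\big)\cdot\operatorname{Jac}F(0,y)=2y.
\]
If both factors vanished at $y=0$, their product would be $O(y^2)$. So
one of the two maps has an invertible differential at a boundary point,
and then at every boundary point, since these form a single orbit. By the
inverse function theorem this map is an analytic conjugacy, either from
$S^+$ to $M$ or from $M$ to $D$. \qed

\section{Classification of the algebraic actions on surfaces}
\label{classification}

\subsection{Two lemmas on parametrized surfaces}

The first lemma does the work of \cite[Proposition 3.1]{K1}.

\begin{lemm}\label{tangent}
Let $M\subset\R^N$ be a $\Cr{r}$ surface, possibly with boundary, and let
$e\geqslant1$ be an integer. Let $f:\R^2\to\R^N$ and $P:\R^N\to\R^2$ be
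polynomial maps such that $f(x,y)\in M$ for $y\geqslant0$, and
\[
P\big(f(x,y)\big)=(x,y^e),\qquad f(0,y)=f(0,0)+O(y^e).
\]
Then $P|_M$ has an invertible differential at $f(0,0)$. If $M$ is
analytic, then $f(0,y)$ is a polynomial in $y^e$.
\end{lemm}

\begin{proof}
For $t\geqslant0$, the curves $f(t,0)$ and $f(0,t^{1/e})$ lie in $M$ and
are differentiable at $t=0$. Their images under $P$ are $(t,0)$ and
$(0,t)$, which proves the first claim. If $M$ is analytic, $P|_M$ has an
analytic local inverse $h$, and $f(0,y)=h(0,y^e)$ for small
$y\geqslant0$. Comparing power series gives the second claim.
\end{proof}

The second lemma spares us the study of how orbits are glued together.

\begin{lemm}\label{continuation}
Let $M\subset\PP(V)$ be a connected invariant analytic surface, possibly
with boundary. Let $G$ act analytically on a closed surface $\Sigma$,
with an open orbit $\Omega$ whose closure contains all the non-open
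orbits. Let $F:\Sigma\to\PP(V)$ be analytic and equivariant, with
$F(\Omega)\subset M$. Assume that $F$ is injective on $F^{-1}(M)$, and is
an immersion along each non-open orbit contained in $F^{-1}(M)$. Then
$M\subset F(\Sigma)$, and $F^{-1}:M\to\Sigma$ is an equivariant analytic
embedding.
\end{lemm}

\begin{proof}
On an open orbit contained in $F^{-1}(M)$, the map $F$ is injective and
of constant rank. So it is an immersion there too, and the image of this
orbit is open in $M$.

Let $p=F(z)\in M$. Since $\Sigma$ is compact and $z$ is the only preimage
of $p$, the set $F(\Sigma)$ is, near $p$, an analytic surface without
boundary on which $F^{-1}$ is analytic. Its local equations vanish on an
open subset of $M$ whose closure contains $p$: take $F(Gz)$ if $Gz$ is
open, and $F(\Omega)$ otherwise. By analytic continuation they vanish on
a neighborhood of $p$ in $M$. Thus $M\cap F(\Sigma)$ is open in $M$. It
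is also closed and non-empty, so it equals $M$. Finally,
$F^{-1}:M\to\Sigma$ is an embedding because $F$ is a left inverse of it.
\end{proof}

In \S\S\ref{ell}--\ref{par} we prove that the list of Theorem \ref{list}
accounts for every connected invariant analytic surface $M\subset\PP(V)$
which contains a two-dimensional orbit $O$. Every one-parameter subgroup
of $G$ is conjugate to $K$, $A$ or $U$, so $O$ contains a point $p$ as in
Lemma \ref{normal}. In each case it suffices to find a map to which
Lemma \ref{continuation} applies. Note that in actions 1--5 the closure
of any open orbit contains all the non-open ones.

\subsection{Elliptic case}\label{ell}

Let $p$ and $F$ be given by (\ref{elliptic}) and (\ref{F}), and put
$L=xX+Y$. The component $j=0$ of $F(x,y)$ has the form
\begin{equation}\label{top}
L^n+cy^2X^2L^{n-2}+(\text{a multiple of }X^3),\qquad c\neq0,
\end{equation}
with $n=2m$ and $c=m$. The coefficients of $Y^n$, $XY^{n-1}$ and
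$X^2Y^{n-2}$ in (\ref{top}) are $1$, $nx$ and $\binom n2x^2+cy^2$. In the
affine chart where the first of them is $1$, the map $F$ is therefore
polynomial, and $(x,y^2)$ is a polynomial function of $F(x,y)$. Moreover
$y^j$ is a coordinate of $F$ for each non-zero $j\in J$. This gives an
alternative:
\begin{itemize}
\item[$(*)$] if $1\in J$, then $F$ is an immersion along $y=0$; if
$1\notin J$, then $F(0,y)=F(0,0)+O(y^2)$, and Lemma \ref{tangent} applies
with $e=2$ to any surface containing the points $F(x,y)$, $y\geqslant0$.
\end{itemize}

We first deduce Theorems 3.4 and 3.6 of \cite{K1}.

\begin{theo}\label{precise}
Let $O$ be the orbit of the point \textup{(\ref{elliptic})}.

If $1\in J$, then $\overline O$ is an analytic submanifold with boundary,
analytically conjugate to the conformal compactification.

If $1\notin J$, then $\overline O$ is a $\Cr{r}$ submanifold with
boundary if and only if every odd $j\in J$ exceeds $2r$ (for
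$r=\infty,\omega$, this means that $J$ has no odd element). It is then
$\Cr{r}$ conjugate to the projective compactification.
\end{theo}

\begin{proof}
The construction of the homeomorphisms $F:S^+\to\overline O$ and
$\pi:\overline O\to D$ in Section \ref{closure} needs no regularity of
$\overline O$. If $1\in J$, the first is an embedding by $(*)$. Suppose
$1\notin J$. If $\overline O$ is a $\Cr{r}$ submanifold, then $\pi$ is a
$\Cr{r}$ diffeomorphism by $(*)$, so the map
\begin{equation}\label{Psi}
\Psi=\pi^{-1}:[q]\longmapsto\big[(\det q)^{j/2}q^{m-j}\big]_{j\in J}
\qquad(q\text{ positive semidefinite})
\end{equation}
is $\Cr{r}$. Conversely, if $\Psi$ is $\Cr{r}$, it is an embedding
because its component $j=0$ is $\nu$. Now $t=\det q$ is a local
coordinate vanishing on $\partial D$, and $t^{j/2}$ is $\Cr{r}$ on
$t\geqslant0$ exactly when $j$ is even or $j>2r$.
\end{proof}

We return to the surface $M\supset O$. If all elements of $J$ are even,
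formula (\ref{Psi}) embeds the whole of $\PP(V_2)$, and
Lemma \ref{continuation} gives action 1.

Otherwise $F$ is injective on $S$: the component $j=0$ determines $[q]$,
and an odd component then determines $y$. If $M$ contains the image of
the equator, then $1\in J$, for otherwise $F(0,y)$ would be even in $y$
by $(*)$. So $F$ is then an immersion along the equator, and
Lemma \ref{continuation} gives action 2.

\subsection{Hyperbolic case}

Here $p=[X^{a-j}Y^{b-j}]_{j\in J}$ with
$0\in J\subset\{0,\dots,\min(a,b)\}$. We have $a,b\geqslant1$, since $O$
has dimension two.

If $a=b$ and all elements of $J$ are even, consider the map
\[
\PP(V_2)\longrightarrow\PP(V),\qquad
[q]\longmapsto\big[(-4\det q)^{j/2}q^{a-j}\big]_{j\in J}.
\]
It is an embedding for the same reason as (\ref{Psi}), and it sends
$[XY]$ to $p$. We get action 1.

In all other cases, define on $\PP(V_1)\times\PP(V_1)$ the analytic
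equivariant map
\[
F([\ell_1],[\ell_2])=
\big[(\ell_1\wedge\ell_2)^j\,\ell_1^{a-j}\ell_2^{b-j}\big]_{j\in J},
\]
where $X\wedge Y=1$. It sends $([X],[Y])$ to $p$. It is injective: the
product $\ell_1^a\ell_2^b$ determines the two lines, up to an exchange if
$a=b$, and exchanging distinct lines then changes the sign of an odd
component.

Suppose that $M$ contains the image of the diagonal. Put $n=a+b$, and
choose coordinates $(x,y)$ by $\ell_1=L+byX$ and $\ell_2=L-ayX$. Then
$\ell_1\wedge\ell_2=ny$, and
\[
\ell_1^a\ell_2^b=L^n-\frac{abn}{2}\,y^2X^2L^{n-2}
+\frac{abn(b-a)}{3}\,y^3X^3L^{n-3}+\cdots
\]
This has the form (\ref{top}), and $(ny)^j$ is a coordinate of $F$ for
each non-zero $j\in J$, so $(*)$ holds again. If $1\notin J$, then
$F(0,y)$ is even in $y$. This forces $a=b$ and all elements of $J$ to be
even, which we have excluded. Hence $1\in J$ and $F$ is an immersion
along the diagonal. Lemma \ref{continuation} gives action 3.

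\subsection{Parabolic case}\label{par}

Since $O$ has dimension two, $p$ has at least two components. Let $n$ be
their least degree, and $k$ the greatest common divisor of the
differences of their degrees. Then
\[
p=\big[Y^{n+kj}\big]_{j\in J},\qquad \min J=0,\quad \gcd J=1.
\]
Put $d=\max J$, identify $\R^2$ with $V_1$, and define
$F:\Sigma_k\to\PP(V)$ by
\begin{equation}\label{Fpar}
F[\ell,u]=\big[u^j\ell^{n+kj}\big]_{j\in J}
=\big[(1/u)^{d-j}\ell^{n+kj}\big]_{j\in J}.
\end{equation}
This map is analytic and equivariant, and $F[Y,1]=p$. The non-open orbits
of $\Sigma_k$ are the circles $C_0=\{u=0\}$ and $C_\infty=\{u=\infty\}$.

The images of $C_0$, of $C_\infty$ and of their complement are disjoint,
as one sees from which components vanish. Any non-zero component of
positive degree determines $[\ell]$. Once $\ell$ is chosen, the numbers
$u^j$ determine $u$, because $\gcd J=1$. So $F$ is injective, except that
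it collapses $C_0$ to a fixed point when $n=0$.

\emph{Suppose that $n>0$ and $F(C_0)\subset M$.} In the chart
$\ell=xX+Y$, $u=y$, the affine coordinates of $F$ include $nx$ and the
$y^j$ for $j\in J\setminus\{0\}$. Apply Lemma \ref{tangent} with
$e=\min(J\setminus\{0\})$. It shows that $e$ divides every element of
$J$. Hence $e=1$, and $F$ is an immersion along $C_0$.

\emph{Suppose that $F(C_\infty)\subset M$.} The same argument applies to
the second expression in (\ref{Fpar}), with $y=1/u$. Here $n$ is replaced
by $n+kd>0$, and $J$ by $d-J$, whose greatest common divisor is also $1$.
So $F$ is an immersion along $C_\infty$.

Lemma \ref{continuation} now gives action 5, except in the following
situation.

\emph{Suppose that $n=0$ and $M$ contains the fixed point $F(C_0)$.} Let
again $e=\min(J\setminus\{0\})$. The curves $F[\ell,t^{1/e}]$,
$t\geqslant0$, lie in $M$ and leave the fixed point with velocities
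$\ell^{ke}$. These vectors span the irreducible space $V_{ke}$, so
$ke+1\leqslant2$ and $k=e=1$. We then replace $F$ by
\[
\PP(V_0\oplus V_1)\longrightarrow\PP(V),\qquad
[c:\ell]\longmapsto\big[c^{d-j}\ell^j\big]_{j\in J}.
\]
This map embeds the affine plane $c=1$, because $0,1\in J$. Near the line
$c=0$ it has the same expression as $F$ near $C_\infty$, with $c=1/u$. It
is thus injective, and it is an immersion along this line if $M$ contains
the image of the line. Lemma \ref{continuation} gives action 4.

\subsection{End of the proof of Theorem \ref{list}}

\emph{Surfaces with no two-dimensional orbit.} In this case every
stabilizer has dimension at least two, and so contains a conjugate of
$AU$. By Lemma \ref{normal}, a point fixed by $AU$ has the form
$[Y^n\otimes w]$, since distinct powers of $Y$ have distinct weights
under $A$. Thus $M$ lies in the union of the finitely many disjoint
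compact sets
\[
Z_n=\{[\ell^n\otimes w]\ ;\ \ell\in V_1\setminus\{0\},\
w\in W_n\setminus\{0\}\}.
\]
Being connected, $M$ lies in one $Z_n$, and $n\geqslant1$ because the
action is non-trivial. Now $Z_n$ is an analytically embedded copy of
$\PP(V_1)\times\PP(W_n)$, with $G$ acting on the first factor. Hence
$M=\PP(V_1)\times C$ for a connected set $C$. By equivariance, the
projection to $\PP(V_1)$ is a submersion on $M$ and on $\partial M$, so
its fiber $C$ is an analytic curve. Arc length identifies $C$
analytically with a circle or an interval, and we get action 6.

\emph{All the listed actions are algebraic.} Actions 1, 2 and 4 are
realized by $\PP(V_2)$, $S$ and $\PP(V_0\oplus V_1)$. Actions 3 and 6 are
realized by the Segre embeddings in $\PP(V_1\otimes V_1)$ and
$\PP(V_1\otimes(V_0\oplus V_0))$. Finally, (\ref{Fpar}) with $n=1$ and
$J=\{0,1\}$ embeds $\Sigma_k$ in $\PP(V_1\oplus V_{k+1})$. These
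embeddings restrict to any invariant surface.

\emph{The surfaces $\Sigma_k$.} Taking $\ell$ of unit length exhibits
$\Sigma_k$ as the circle bundle over $\RP^1$ with monodromy
$u\mapsto(-1)^ku$. For odd $k$ it is a Klein bottle, and the complement
of $C_0\cup C_\infty$ is a single orbit. For even $k$ it is a torus, with
the two open orbits $u>0$ and $u<0$. For $\lambda>1$, the matrix
$\operatorname{diag}(\lambda^{-1},\lambda)$ has four fixed points on
$\Sigma_k$, and the eigenvalues of its differentials there form the set
$\{\lambda^{\pm2},\lambda^{\pm k}\}$. This set determines $k$, so no two
of the $\Sigma_k$ are $\Cr{1}$ conjugate. \qed

\end{document}
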